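\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\newcommand{\sm}{\mathcal S}
\newcommand{\form}{\mathcal E}
\newcommand{\filt}{\mathscr F}
\newcommand{\Mx}{\mathcal M}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tX}{\tilde X}
\newcommand{\tA}{\tilde A}
\newcommand{\tE}{\tilde E}
\newcommand{\tP}{\tilde P}
\newcommand{\sn}[1]{\|#1\|_\infty}

\title{Bicontinuity of the Revuz correspondence\\ on the class of all smooth measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the convergence of positive continuous additive functionals (PCAFs) in terms of their smooth measures, for standard processes with a dual process and a transition density. Noda proved that the PCAFs of a conservative process converge in probability if the $1$-potentials of the measures, restricted to the sets of an open exhaustion, converge uniformly. We show that this condition becomes necessary and sufficient when finely open nests and subsequences are allowed. The smooth measures are arbitrary, and the process need not be conservative. We also give an explicit topology on the class of all smooth measures for which the Revuz correspondence is a homeomorphism, and we characterize convergence in $L^q$ for every $1\le q<\infty$. For regular symmetric Dirichlet forms, the homeomorphism is obtained for an explicit metric and without absolute continuity.
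\end{abstract}

\section{Introduction}

The Revuz correspondence \cite{Rev} identifies each positive continuous additive functional (PCAF) of a Markov process with a smooth measure on its state space. PCAFs are usually constructed by approximation, so one would like to read their convergence from the measures. A classical sufficient condition is the uniform convergence of their expectations \cite[Theorem~6.4]{Dyn}.

For symmetric processes, Nishimori, Tomisaki, Tsuchida and Uemura \cite{NTTU} showed that convergence in energy yields an almost surely convergent subsequence of PCAFs. Ooi \cite{Ooi} then proved that the correspondence is a homeomorphism on the measures of finite energy integral, for an $L^2$-topology on PCAFs. For processes in duality with a transition density, Noda \cite[Theorems~1.3 and~1.4]{Noda} proved that uniform convergence of bounded $1$-potentials implies $L^2$-convergence of PCAFs. He also showed that a local form of this hypothesis gives convergence in probability if the process is conservative. Xu \cite{Xu} obtained equivalences within local and Green-tight Dynkin classes when the resolvent kernel is continuous. Ooi, Tsuchida and Uemura proved continuity for a Miyadera metric on the Dynkin class \cite{OTU2}, and gave sufficient conditions in both directions for measures attached to a prescribed nest \cite{OTU1}. To our knowledge, no necessary and sufficient condition has been given for arbitrary smooth measures.

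We give two such conditions. Theorem~\ref{thm:main} is a converse to Noda's theorem: all convergence in probability comes from uniform convergence of localized potentials. Theorem~\ref{thm:homeo} describes the same convergence by two bounded functions attached to each measure. Theorem~\ref{thm:Lq} then characterizes convergence in $L^q$.

Let $X$ be a standard process on $S$ with lifetime $\zeta$. Suppose that it has a dual process and a transition density $p$ with respect to a $\sigma$-finite measure $m$ (see Section~\ref{sec:frame}). Set
\[
r_1(x,y)=\int_0^\infty e^{-t}p_t(x,y)\,dt,\qquad R_1\mu(x)=\int_S r_1(x,y)\,\mu(dy),\qquad \mu^F=1_F\,\mu .
\]
We write $\sm_1$ for the smooth measures, $\sm_{00}$ for the finite ones with bounded $1$-potential, and $\tau_F=\inf\{t\ge0: X_t\notin F\}$. Let $\mu,\mu_1,\mu_2,\ldots\in\sm_1$ have PCAFs $A,A_1,A_2,\ldots$, and let $\gamma$ be an initial distribution on $S$, for instance a Dirac mass. We say that \emph{$A_n\to A$ under $P_\gamma$} if
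\begin{equation}\label{eq:ucp}
\lim_{n\to\infty}P_\gamma\Big(T<\zeta,\ \sup_{t\le T}|A_n(t)-A(t)|>\eps\Big)=0\qquad\text{for all }\eps,T>0 .
\end{equation}
This is convergence in the pseudometric
\[
d_\gamma(A,B)=E_\gamma\Big[\int_0^\zeta e^{-t}\Big(1\wedge\sup_{s\le t}|A_s-B_s|\Big)dt\Big].
\]
We compare \eqref{eq:ucp} with two conditions on potentials.

\begin{assum}\label{as:sets}
There are Borel sets $F_n$ such that $\mu_n^{F_n},\mu^{F_n}\in\sm_{00}$, the $[0,\infty]$-valued variables $\tau_{F_n}$ converge to $\zeta$ in $P_\gamma$-probability, and
\[
\lim_{n\to\infty}\sn{R_1\mu_n^{F_n}-R_1\mu^{F_n}}=0 .
\]
\end{assum}

\begin{assum}\label{as:nest}
Every subsequence has a further subsequence $(n_j)$ with the following property. There are relatively compact, finely open Borel sets $V_1\subseteq V_2\subseteq\cdots$ such that $\tau_{V_k}\uparrow\zeta$ $P_\gamma$-a.s., all $\mu_{n_j}^{V_k}$ and $\mu^{V_k}$ belong to $\sm_{00}$, and
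\[
\lim_{j\to\infty}\sn{R_1\mu_{n_j}^{V_k}-R_1\mu^{V_k}}=0\qquad\text{for every }k .
\]
\end{assum}

\begin{thm}\label{thm:main}
For arbitrary smooth measures and any $\gamma$, the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $A_n\to A$ under $P_\gamma$;
\item Assumption~\ref{as:sets} holds;
\item Assumption~\ref{as:nest} holds.
\end{enumerate}
If they hold and $m\ll\gamma$, the sets $V_k$ can be chosen so that $S\setminus\bigcup_kV_k$ is polar and $\tau_{V_k}\uparrow\zeta$ $P_x$-a.s.\ for every $x\in\bigcup_kV_k$.
\end{thm}

The next criterion involves no choice of sets. Fix a Borel function $f\colon S\to(0,1]$; one may take $f=1$. For $\mu\in\sm_1$, let $w_\mu$ be the unique non-negative Borel solution of
\begin{equation}\label{eq:w}
w+R_1(w\mu)=R_1f,
\end{equation}
where $R_1f=R_1(fm)$ (see Lemma~\ref{lem:w}). Define
\[
\rho_\gamma(\mu,\nu)=\int_S\big(|w_\mu-w_\nu|+|w_{2\mu}-w_{2\nu}|\big)\,d\gamma .
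\]

\begin{thm}\label{thm:homeo}
Equip $\sm_1$ with the pseudometrics $\rho_\gamma$ and the space of PCAFs with the pseudometrics $d_\gamma$, where $\gamma$ runs over all initial distributions. Then the Revuz correspondence is a homeomorphism. In particular, $A_n\to A$ under $P_x$ for every $x\in S$ if and only if
\[
w_{\mu_n}(x)\to w_\mu(x)\quad\text{and}\quad w_{2\mu_n}(x)\to w_{2\mu}(x)\qquad\text{for every }x\in S .
\]
\end{thm}

For convergence of moments, put
\[
\|Y\|_{q,\gamma}=\Big(\int_0^\infty e^{-T}E_\gamma\Big[\sup_{t\le T}|Y_t|^q\Big]dT\Big)^{1/q},\qquad
\Phi_q(t)=\begin{cases}1\wedge t,&q=1,\\ t^{q-1},&q>1.\end{cases}
\]
A difference of two potentials is set to $0$ where either is infinite.

\begin{thm}\label{thm:Lq}
Let $1\le q<\infty$ and let $\Gamma$ be a family of initial distributions. Suppose that $R_1\mu_n\in L^1(\gamma)$ for all $n$ and $\gamma\in\Gamma$, and that
\begin{equation}\label{eq:UI}
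\lim_{L\to\infty}\sup_{\gamma\in\Gamma}\|(A-L)^+\|_{q,\gamma}=0 .
\end{equation}
Then $\sup_{\gamma\in\Gamma}\|A_n-A\|_{q,\gamma}\to0$ if and only if
\begin{equation}\label{eq:Jq}
\lim_{n\to\infty}\sup_{\gamma\in\Gamma}\int_S\!\int_S r_1(x,y)\,\Phi_q\big(|R_1\mu_n(y)-R_1\mu(y)|\big)\,(\mu_n+\mu)(dy)\,\gamma(dx)=0 .
\end{equation}
\end{thm}

\begin{rem}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Noda's hypothesis \cite[Assumption~1.2]{Noda} is Assumption~\ref{as:nest} for the whole sequence and an open exhaustion $(V_k)$; see \cite[Proposition~2.12]{Noda} for the equality of the norms involved. Thus Theorem~\ref{thm:main} contains \cite[Theorem~1.4]{Noda} and extends it to non-conservative processes.
\item The event $\{T<\zeta\}$ cannot be omitted from \eqref{eq:ucp}. For Brownian motion on $(0,\infty)$ killed at $0$, the measures $\mu_n=n\delta_{1/n}$ satisfy Noda's hypothesis with $\mu=0$. However, $A_n(\zeta)$ is exponential with mean $2$ under $P_x$ whenever $1/n\le x$.
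\item For a single $\gamma$, \eqref{eq:UI} only says that $\|A\|_{q,\gamma}<\infty$. If $R_1\mu$ is bounded, it holds for all $q$ and $\Gamma$, by Kac's bound $\|A\|_{k,\gamma}^k\le k!\sn{R_1\mu}^k$. So Theorem~\ref{thm:Lq} contains \cite[Theorem~1.3]{Noda}.
\item Neither the function $w_{2\mu}$ in Theorem~\ref{thm:homeo} nor the polar set in Theorem~\ref{thm:main} can be removed; see Section~\ref{sec:ex}.
\item For elliptic operators, $w_\mu$ is the function used by Dal Maso and Garroni \cite{DG} to describe the variational convergence of measures. Baxter, Dal Maso and Mosco \cite{BDM} related that convergence to the stable convergence of killing times of Brownian motion, which is weaker than \eqref{eq:ucp}. We borrow $w_\mu$ from that theory.
\end{enumerate}
\end{rem}

The following estimate takes the place of \cite[Theorem~1.6]{Noda}. The potentials may be unbounded, and they need to be close only outside a set of small measure.

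\begin{thm}\label{thm:key}
Let $\mu,\nu\in\sm_1$ have PCAFs $A,B$ and $\gamma$-integrable $1$-potentials. Put $h=R_1\mu-R_1\nu$. Then, for every $\eps>0$,
\[
\|A-B\|_{1,\gamma}\le4\Big(\eps\int_SR_1(\mu+\nu)\,d\gamma\Big)^{1/2}+2\int_SR_1\big(1_{\{|h|>\eps\}}(\mu+\nu)\big)\,d\gamma .
\]
\end{thm}

Section~\ref{sec:prelim} fixes the framework and studies excessive functions and $w_\mu$. Section~\ref{sec:proofs} proves the theorems above. Section~\ref{sec:further} gives an exact criterion for weakly convergent measures, the metric version of Theorem~\ref{thm:homeo} for Dirichlet forms, and two examples.

\section{Preliminaries}\label{sec:prelim}

Throughout, $S$ is a locally compact separable metrizable space. Functions on $S$ vanish at the cemetery $\Delta$, and $X_\infty=\Delta$. For a real process $Y$ we put $Y^*=\sup_t|Y_t|$. If $Y$ has finite variation, $\TV(Y)=\int_0^\infty|dY|$ is its total variation.

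\subsection{The framework and the Revuz correspondence}\label{sec:frame}

Except in Section~\ref{sec:DF}, we work under \cite[Assumption~2.1]{Noda}. That is, $X$ and $\hat X$ are standard processes, $p$ is a Borel function satisfying the Chapman--Kolmogorov equation at every point, and
\[
P_x(X_t\in dy)=p_t(x,y)\,m(dy),\qquad \hat P_y(\hat X_t\in dx)=p_t(x,y)\,m(dx).
\]
PCAFs are taken in the strict sense and up to equivalence. They are continuous with values in $[0,\infty]$, finite on $[0,\zeta)$, and constant after $\zeta$. The class $\sm_{00}$ consists of the finite measures that charge no semipolar set and have bounded $1$-potential. A measure $\mu$ is \emph{smooth} if there are Borel sets $D_l\uparrow S$ with $\mu^{D_l}\in\sm_{00}$ and $\tau_{D_l}\uparrow\zeta$ $P_x$-a.s.\ for all $x$. After intersecting with an open exhaustion, we may take the $D_l$ relatively compact.

The Revuz correspondence (\cite{Rev}; see \cite[Theorem~2.7]{Noda}) is a bijection between smooth measures $\mu$ and PCAFs $A$. For Borel $h\ge0$ and $\alpha>0$, it satisfies
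\begin{equation}\label{eq:revuz}
E_x\Big[\int_0^\infty e^{-\alpha t}h(X_t)\,dA_t\Big]=\int_S\int_0^\infty e^{-\alpha t}p_t(x,y)\,dt\,h(y)\,\mu(dy).
\end{equation}
If $h$ is bounded, then $h\mu$ is smooth and its PCAF is $\int_0^\cdot h(X_t)\,dA_t$.

\subsection{Killing and excessive functions}

We use the following facts from \cite[Chapter~II, \S\S2--4 and Chapter~V, \S1]{BG}.
\begin{itemize}
\item The $1$-excessive functions are Borel and finely continuous. They include non-negative constants and $1$-potentials, and are stable under finite minima, countable sums and integration over a parameter.
\item A $1$-excessive function that is finite $m$-a.e.\ is finite outside a polar set.
\item The points of a Borel set that are not regular for it form a semipolar set.
\end{itemize}
We also use the domination principle \cite[Proposition~2.11]{Noda}: if $\nu\in\sm_1$, $v$ is $1$-excessive and $R_1\nu\le v$ holds $\nu$-a.e., then $R_1\nu\le v$ everywhere.

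As in \cite[Section~3.1]{Noda}, let $\tX$ be $X$ killed at an independent exponential time $\xi$ of mean $1$. We write $\tP_\gamma$ for the joint law of $(X,\xi)$ and $(\filt_t)$ for the augmented filtration of $\tX$. This is a standard process whose excessive functions are the $1$-excessive functions of $X$. If $v$ is such a function and $v\in L^1(\gamma)$, then $v(\tX)$ is a non-negative c\`adl\`ag supermartingale, so its paths are bounded. For a PCAF $A$ with measure $\mu$, the \emph{killed PCAF} $\tA_t=A_{t\wedge\xi}$ is a PCAF of $\tX$. For every stopping time $T$,
\begin{equation}\label{eq:pot}
R_1(h\mu)(\tX_T)=\tE_\gamma\Big[\int_T^\infty h(\tX_t)\,d\tA_t\,\Big|\,\filt_T\Big].
\end{equation}
Note also that $\|A-B\|_{q,\gamma}$ is the $L^q(\tP_\gamma)$-norm of $(\tA-\tilde B)^*$.

If $h$ is a difference of bounded $1$-excessive functions, set
\[
\Mx h(x)=\tE_x\big[h(\tX)^*\big].
\]
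We have $\tE_x[\Mx h(\tX_t)]=\tE_x[\sup_{s\ge t}|h(\tX_s)|]\uparrow\Mx h(x)$ as $t\downarrow0$. Hence $\Mx h$ is a bounded $1$-excessive majorant of $|h|$.

\begin{lem}\label{lem:osc}
If $v$ is bounded and $1$-excessive and $T_0\le T_1\le\cdots$ are stopping times, then
\[
\tE_x\Big[\sum_i\big(v(\tX_{T_{i+1}})-v(\tX_{T_i})\big)^2\Big]\le\sn v^2 .
\]
\end{lem}

\begin{proof}
The sequence $Y_i=\sn v-v(\tX_{T_i})$ is a non-negative submartingale. Take expectations in $(Y_{i+1}-Y_i)^2=Y_{i+1}^2-Y_i^2-2Y_i(Y_{i+1}-Y_i)$ and sum over $i$.
\end{proof}

The next lemma is the classical Dini-type argument for regular potentials.

\begin{lem}\label{lem:dini}
Let $\nu\in\sm_1$ have bounded potential $u=R_1\nu$, and put $u_j(x)=\int(r_1(x,y)\wedge j)\,\nu(dy)$. Then $\int\Mx(u-u_j)\,d\gamma\to0$.
\end{lem}

\begin{proof}
The $u_j$ are $1$-excessive and increase to $u$. Given $\eps>0$, the times $T_j=\inf\{t:(u-u_j)(\tX_t)>\eps\}$ increase to a stopping time $T$. By right continuity and optional sampling,
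\[
\eps\tP_\gamma(T_j<\infty)\le\tE_\gamma[(u-u_j)(\tX_{T_j})]\le\tE_\gamma[u(\tX_{T_j})]-\tE_\gamma[u_j(\tX_T)] .
\]
Both expectations on the right tend to $\tE_\gamma[u(\tX_T)]$. For the first, use \eqref{eq:pot} and the continuity of the PCAF of $\nu$; for the second, use monotone convergence. Thus the uniformly bounded variables $(u-u_j)(\tX)^*$ tend to $0$ in probability.
\end{proof}

\subsection{Properties of $w_\mu$ and $d_\gamma$}

\begin{lem}\label{lem:w}
For $\mu\in\sm_1$, the unique non-negative Borel solution of \eqref{eq:w} is
\begin{equation}\label{eq:FK}
w_\mu(x)=E_x\Big[\int_0^\zeta e^{-t-A_t}f(X_t)\,dt\Big]\in(0,1].
\end{equation}
It is a difference of $1$-excessive functions bounded by $1$. Almost surely, $\inf_{t\le T}w_\mu(X_t)>0$ for every $T<\zeta$.
\end{lem}

\begin{proof}
Let $w$ be the right-hand side of \eqref{eq:FK} and let $u=R_1f-w$. As $t\downarrow0$,
\[
e^{-t}E_x[u(X_t)]=E_x\Big[\int_{t\wedge\zeta}^\zeta e^{-s}\big(1-e^{-(A_s-A_t)}\big)f(X_s)\,ds\Big]\uparrow u(x).
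\]
So $u$ is $1$-excessive and $w$ is Borel. The strong Markov property and Fubini's theorem give
\[
R_1(w\mu)(x)=E_x\Big[\int_0^\zeta e^{-s}f(X_s)\int_0^se^{-(A_s-A_t)}\,dA_t\,ds\Big]=u(x),
\]
which is \eqref{eq:w}. If $v\ge0$ is any Borel solution, then $v\le1$, and by \eqref{eq:pot} the process
\begin{equation}\label{eq:m1}
v(\tX_t)-\int_0^tv(\tX_s)\,d\tA_s+\int_0^tf(\tX_s)\,ds
\end{equation}
is a martingale. Integration by parts shows that
\begin{equation}\label{eq:m2}
e^{-\tA_t}v(\tX_t)+\int_0^te^{-\tA_s}f(\tX_s)\,ds
\end{equation}
is a local martingale. It is dominated by $1+\xi$, so comparing its expectations at $0$ and $\infty$ gives $v=w$.

Finally, let $T_j=\inf\{t:w(X_t)<1/j\}\le\zeta$. By the strong Markov property, $E_x[\int_{T_j}^\zeta e^{-t-A_t}f(X_t)\,dt]\le1/j$. The integrand is positive, so $T_j\uparrow\zeta$ a.s.
\end{proof}

For PCAFs $A,B$, write $\theta_t=1\wedge\sup_{s\le t}|A_s-B_s|$. Since $\theta$ is increasing, for all $T,\eta>0$ we have
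\[
\eta e^{-T-\eta}E_\gamma[\theta_T;T+\eta<\zeta]\le d_\gamma(A,B)\le\eta+\eta\sum_{j\ge1}e^{-(j-1)\eta}E_\gamma[\theta_{j\eta};j\eta<\zeta].
\]
Hence \eqref{eq:ucp} is equivalent to $d_\gamma(A_n,A)\to0$, for nets as well as sequences.

\begin{lem}\label{lem:doob}
If $\mu,\nu\in\sm_1$ have PCAFs $A,B$, then
\[
\rho_\gamma(\mu,\nu)\le3\,d_\gamma(A,B),\qquad\int_S\Mx(w_\mu-w_\nu)\,d\gamma\le6\,d_\gamma(A,B)^{1/2}.
\]
\end{lem}

\begin{proof}
The first bound follows from \eqref{eq:FK} and $|e^{-a}-e^{-b}|\le1\wedge|a-b|$. For the second, let $I=\int_0^{\zeta\wedge\xi}\theta_s\,ds$. For $t\le s<\zeta$ we have $|e^{-(A_s-A_t)}-e^{-(B_s-B_t)}|\le2\theta_s$. The Markov property therefore gives
\[
|w_\mu-w_\nu|(\tX_t)\le2\tE_\gamma[I\mid\filt_t].
\]
Moreover, $\tE_\gamma[I^2]\le2\tE_\gamma[\int_0^\zeta\theta_s(\xi-s)^+ds]=2d_\gamma(A,B)$. Now apply Doob's $L^2$-inequality.
\end{proof}

\section{Proof of main results}\label{sec:proofs}

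We begin with estimates for general processes, which give Theorem~\ref{thm:key}. We then prove Theorems~\ref{thm:main}, \ref{thm:homeo} and~\ref{thm:Lq} in turn.

\subsection{Proof of Theorem~\ref{thm:key}}

In this subsection we work on any filtered probability space satisfying the usual conditions; see \cite{DM,Pro} for the stochastic calculus used. The first lemma is an energy estimate of a familiar kind (compare \cite{BP} and \cite[Lemma~3.2]{Noda}).

\begin{lem}\label{lem:L2}
Let $Y$ be adapted and c\`adl\`ag with $|Y|\le\eps$. Let $G$ be predictable and c\`adl\`ag with $G_0=0$ and $E[\TV(G)]\le a<\infty$. If $Y+G$ is a local martingale, then $\|G^*\|_{L^2}\le4\eps+3\sqrt{\eps a}$.
\end{lem}

\begin{proof}
With $N=Y-Y_0+G$, we have
\[
Y^2=Y_0^2+2\int Y_-\,dN-2\int Y_-\,dG+[N]-2[N,G]+[G].
\]
Since $G$ is predictable, $[N,G]$ is a local martingale (Yoeurp's lemma). Localizing and taking expectations gives $E\big[[N]_\infty\big]\le\eps^2+2\eps a$. Now use $G^*\le N^*+2\eps$ and Doob's inequality.
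\end{proof}

For the rest of this subsection, let $G$ be continuous and adapted, with $G_0=0$ and $a=E[\TV(G)]<\infty$. Its \emph{potential} is the c\`adl\`ag process $Z_t=E[G_\infty-G_t\mid\filt_t]$, with $Z_\infty=0$. We treat unbounded $Z$ by truncation, as is done for elliptic equations with measure data \cite{BoG}.

\begin{prop}\label{prop:key}
Let $\eps>0$ and $b=E[\int_0^\infty1_{\{|Z_t|>\eps\}}|dG_t|]$. Then
\[
E[G^*]\le4\sqrt{\eps a}+2b,\qquad E|Z_0|\le\eps+b .
\]
\end{prop}

\begin{proof}
The process $Z+G$ is a uniformly integrable martingale and $G$ is continuous. By the Meyer--Tanaka formula, each of the two processes
\[
(\pm Z_t-\eps)^+\pm\int_0^t1_{\{\pm Z_s>\eps\}}\,dG_s
\]
is the sum of a local martingale and an increasing process. Both are of class (D), so they are submartingales. Let $L^\pm$ be the predictable increasing parts in their Doob--Meyer decompositions. Comparing expectations at $0$ and $\infty$ and adding, we get
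\begin{equation}\label{eq:L}
E[L^+_\infty+L^-_\infty]+E[(|Z_0|-\eps)^+]\le b .
\end{equation}
This proves the second claim. Next put
\[
Y=Z-(Z-\eps)^++(-Z-\eps)^+,\qquad G'=\int1_{\{|Z|\le\eps\}}\,dG+L^+-L^- .
\]
Then $|Y|\le\eps$ and $Y+G'$ is a martingale. By \eqref{eq:L}, $E[\TV(G')]\le a$ and $E[\TV(G-G')]\le2b$. Lemma~\ref{lem:L2} yields $E[G^*]\le4\eps+3\sqrt{\eps a}+2b$, which suffices when $\eps\le a/16$. When $\eps>a/16$, we have $E[G^*]\le a\le4\sqrt{\eps a}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Apply Proposition~\ref{prop:key} under $\tP_\gamma$ to $G=\tA-\tilde B$. By \eqref{eq:pot} its potential is $h(\tX)$, and $|dG|\le d\tA+d\tilde B$.
\end{proof}

We shall also integrate against $G$. Let $H$ be adapted and c\`adl\`ag, with $|H|\le c$ and a.s.\ $H_t=0$ for all large $t$. For $\kappa>0$ define
\begin{equation}\label{eq:Ti}
T_0=0,\qquad T_{i+1}=\inf\{t>T_i:|H_t-H_{T_i}|>\kappa\}.
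\end{equation}
Almost surely, only finitely many $T_i$ are finite. Also $|H_{T_{i+1}}-H_{T_i}|\ge\kappa$ on $\{T_{i+1}<\infty\}$. We put $H_\infty=0$.

\begin{lem}\label{lem:step}
For every $l\ge1$,
\begin{align}
\Big|\int_0^\infty H\,dG\Big|&\le\kappa\,\TV(G)+2c\,G^*\,\#\{i:T_i<\infty\},\label{eq:step1}\\
\Big|E\int_0^\infty H\,dG\Big|&\le\kappa a+\sum_{i<l}E\big[|H_{T_i}|(|Z_{T_i}|+|Z_{T_{i+1}}|)\big]+cE[\TV(G);T_l<\infty].\label{eq:step2}
\end{align}
\end{lem}

\begin{proof}
The integral differs from $\sum_iH_{T_i}(G_{T_{i+1}}-G_{T_i})$ by at most $\kappa\TV(G)$, which gives \eqref{eq:step1}. The $i$th term has expectation $E[H_{T_i}(Z_{T_i}-Z_{T_{i+1}})]$. The terms with $i\ge l$ contribute at most $c\,\TV(G)1_{\{T_l<\infty\}}$ in absolute value.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of \textup{(c)}$\Rightarrow$\textup{(b)}]
Let $a_n$ be the infimum of
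\[
E_\gamma[e^{-\tau_F}-e^{-\zeta}]+\sn{R_1\mu_n^F-R_1\mu^F}
\]
over Borel sets $F$ with $\mu_n^F,\mu^F\in\sm_{00}$. Testing with $F=V_k$ shows that every subsequence of $(a_n)$ has a further subsequence tending to $0$. So $a_n\to0$, and we choose $F_n$ within $1/n$ of the infimum.
\end{proof}

\begin{proof}[Proof of \textup{(b)}$\Rightarrow$\textup{(a)}]
Let $B^n,C^n$ be the killed PCAFs of $\mu_n^{F_n},\mu^{F_n}$, and put $\eps_n=\sn{R_1\mu_n^{F_n}-R_1\mu^{F_n}}$. Fix $0<\eps<1\le L$. Let $\sigma_n$ be the first time at which $B^n+C^n=3L$, and let $G^n$ be $B^n-C^n$ stopped at $\sigma_n$. By \eqref{eq:pot} and Lemma~\ref{lem:L2},
\[
\|(G^n)^*\|_{L^2(\tP_\gamma)}\le4\eps_n+3\sqrt{3L\eps_n}\longrightarrow0 .
\]
Suppose that $A(T)\le L$ and $(G^n)^*\le\eps$. Since $C^n\le A$, we have $B^n+C^n\le2L+\eps$ on $[0,\sigma_n\wedge T]$, and hence $\sigma_n>T$. If also $T<\tau_{F_n}\wedge\xi$, then $A_n-A=G^n$ on $[0,T]$. As $\xi$ is independent of $X$, it follows that
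\begin{align*}
&e^{-T}P_\gamma\Big(T<\zeta,\ \sup_{t\le T}|A_n(t)-A(t)|>\eps\Big)\\
&\qquad\le P_\gamma(\tau_{F_n}\le T<\zeta)+P_\gamma(T<\zeta,\ A(T)>L)+\tP_\gamma((G^n)^*>\eps).
\end{align*}
Let $n\to\infty$ and then $L\to\infty$.
\end{proof}

For the converse, write $w=w_\mu$ and $w_n=w_{\mu_n}$. By \eqref{eq:w}, the weighted measures $w_n\mu_n$ and $w\mu$ have potentials bounded by $1$, and
\begin{equation}\label{eq:diff}
R_1(w_n\mu_n)-R_1(w\mu)=w-w_n .
\end{equation}
We construct a nest on which the right-hand side tends to $0$ uniformly. We then remove the weights, first with Lipschitz cut-offs and then with indicators.

\begin{proof}[Proof of \textup{(a)}$\Rightarrow$\textup{(c)} and of the last assertion]
\emph{Step 1: the nest.}
By Lemma~\ref{lem:doob}, any subsequence has a further one, again indexed by $n$, such that $g_n=\Mx(w_n-w)$ satisfies $\int g_n\,d\gamma\le4^{-n}$. Let $u,u_j$ be as in Lemma~\ref{lem:dini} for $\nu=w\mu$, and choose $j(i)$ with $\int\Mx(u-u_{j(i)})\,d\gamma\le4^{-i}$.

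For a Borel set $D$, let $\sigma(D)=\inf\{t>0:X_t\in S\setminus D\}$ and
\[
e_D(x)=E_x\Big[\int_{\sigma(D)}^\infty e^{-t}f(X_t)\,dt\Big].
\]
This function is $1$-excessive, and it equals $R_1f$ at the points regular for $S\setminus D$. Put $\mu_0=\mu$. Since $\sigma(D)\ge\tau_D$, smoothness provides relatively compact Borel sets $D_{n,i}$ with $\mu_n^{D_{n,i}}\in\sm_{00}$ and $\int e_{D_{n,i}}\,d\gamma\le2^{-n-i}$. Define, on $S$,
\[
g=\sum_{n\ge1}2^ng_n+\sum_{i\ge1}2^i\Mx(u-u_{j(i)})+\sum_{n\ge0,\ i\ge1}i\,e_{D_{n,i}},\qquad\chi=g+\frac1w .
\]
Then $g$ is $1$-excessive and $\gamma$-integrable. The sets $\{\chi<\lambda\}$ are Borel and finely open, and they increase to $\{g<\infty\}$.

The paths of $g(\tX)$ are bounded, and $1/w(X)$ is locally bounded on $[0,\zeta)$ by Lemma~\ref{lem:w}. Hence $\tau_{\{\chi<\lambda\}}\uparrow\zeta$ as $\lambda\to\infty$, a.s.\ under $P_\gamma$ and under each $P_x$ with $g(x)<\infty$. If $m\ll\gamma$, then $g<\infty$ $m$-a.e., so $\{g=\infty\}$ is polar.

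Fix $L\ge1$. On $\{\chi\le L\}$ we have
\begin{equation}\label{eq:level}
w\ge1/L,\qquad|w_n-w|\le g_n\le2^{-n}L,\qquad u-u_{j(i)}\le2^{-i}L .
\end{equation}
For $i>L^2$ we also have $e_{D_{n,i}}\le L/i<w\le R_1f$ there. So no point of $\{\chi\le L\}$ is regular for $S\setminus D_{n,i}$. Consequently $\{\chi\le L\}$ lies in the closure of $D_{n,i}$, and $\{\chi\le L\}\setminus D_{n,i}$ is semipolar. Thus $\{\chi\le L\}$ is relatively compact, and $\mu_n^{\{\chi\le L\}}\in\sm_{00}$ for all $n\ge0$.

\smallskip
\emph{Step 2: Lipschitz cut-offs.}
Let $\psi\colon[0,\infty]\to[0,1]$ be Lipschitz on $[0,\infty)$ and vanish on $[L,\infty]$. We claim that
\begin{equation}\label{eq:cut}
\sn{R_1(\psi(\chi)\mu_n)-R_1(\psi(\chi)\mu)}\longrightarrow0 .
\end{equation}
Put $\varphi=\psi(\chi)/w$, so that $\varphi\le L$ and $\varphi g_n\le2^{-n}L^2$. The map $(s,t)\mapsto\psi(s+1/t)/t$ vanishes for $t\le1/L$, and so extends to a Lipschitz map on $[0,L]\times[0,1]$. Its value at $(g\wedge L,w)$ is $\varphi$, also at $\Delta$. Since $w=R_1f-u$, the function $\varphi$ is a Lipschitz function of the bounded $1$-excessive functions $g\wedge L$, $R_1f$ and $u$.

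Let $T_i$ be the times \eqref{eq:Ti} for $H=\varphi(\tX)$. Lemma~\ref{lem:osc} gives a constant $C$, depending only on $\psi$ and $L$, such that
\[
\sum_{i\ge0}\tP_x(T_i<\infty)\le1+C\kappa^{-2}\qquad\text{for all }x\in S .
\]
Let $G$ be the killed PCAF of $w_n\mu_n$ minus that of $w\mu$. Then $\tE_x[\TV(G)]\le2$, and by \eqref{eq:diff} its potential satisfies $|Z|\le g_n(\tX)$. As $g_n(\tX)$ is a supermartingale,
\[
\tE_x\big[|H_{T_i}|(|Z_{T_i}|+|Z_{T_{i+1}}|)\big]\le2\tE_x[(\varphi g_n)(\tX_{T_i})]\le2^{1-n}L^2\,\tP_x(T_i<\infty).
\]
Letting $l\to\infty$ in \eqref{eq:step2} and taking the supremum over $x$, we obtain
\[
\sn{R_1(\varphi w_n\mu_n)-R_1(\varphi w\mu)}\le2\kappa+2^{1-n}L^2(1+C\kappa^{-2}).
\]
If $2^n\ge2L^2$, then \eqref{eq:level} gives $w_n\ge1/(2L)$ on $\{\varphi>0\}$. Hence $\varphi|w-w_n|\le2^{1-n}L^3w_n$, and
\[
\sn{R_1(\varphi w\mu_n)-R_1(\varphi w_n\mu_n)}\le2^{1-n}L^3 .
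\]
Since $\varphi w=\psi(\chi)$, letting $n\to\infty$ and then $\kappa\to0$ proves \eqref{eq:cut}.

\smallskip
\emph{Step 3: indicators.}
Let $B\subseteq\{\chi\le L\}$ be Borel. For $x\in B$ and any $i$, \eqref{eq:level} and the inequality $r_1\le(r_1-j)^++j$ give
\[
R_1\mu^B(x)\le L\,R_1(w\mu^B)(x)\le L\big((u-u_{j(i)})(x)+j(i)\mu(B)\big)\le2^{-i}L^2+Lj(i)\mu(B).
\]
By the domination principle, the last bound holds for $R_1\mu^B$ on all of $S$. Therefore
\begin{equation}\label{eq:band}
\sn{R_1\mu^B}\to0\quad\text{as }\mu(B)\to0\text{ with }B\subseteq\{\chi\le L\}.
\end{equation}
Since $\mu(\chi\le L)<\infty$ for every $L$, there are $1<\lambda_k\uparrow\infty$ with $\mu(\chi=\lambda_k)=0$. Set $V_k=\{\chi<\lambda_k\}$. For $0<\eta<1$, choose Lipschitz functions $0\le\psi_-\le1_{[0,\lambda_k)}\le\psi_+\le1$ that agree outside $(\lambda_k-\eta,\lambda_k+\eta)$. Applying \eqref{eq:cut} to both, with $L=\lambda_k+1$, gives
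\[
\limsup_{n\to\infty}\sn{R_1\mu_n^{V_k}-R_1\mu^{V_k}}\le\sn{R_1\mu^{\{|\chi-\lambda_k|<\eta\}}} .
\]
By \eqref{eq:band}, the right-hand side tends to $0$ with $\eta$. The other properties of $(V_k)$ were shown in Step~1.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:homeo}}

\begin{prop}\label{prop:crit}
Let $(\mu_n)$ be a sequence or a net in $\sm_1$, and let $\mu\in\sm_1$. Each of the following implies $d_\gamma(A_n,A)\to0$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\rho_{\gamma'}(\mu_n,\mu)\to0$ for every initial distribution $\gamma'$;
\item $\int\Mx(w_{\mu_n}-w_\mu)\,d\gamma\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
Work under $\tP_\gamma$. Put $W=w_\mu(\tX)$, $W^n=w_{\mu_n}(\tX)$, $M^n=e^{-\tA_n}$ and
\[
G^n=\int M^nW\,d\tA+\int W\,dM^n,\qquad Z^n=M^n(W^n-W).
\]
Then $\TV(G^n)\le\Theta$, where $\Theta=1+\int_0^\infty W\,d\tA$ has mean at most $2$. Integration by parts and \eqref{eq:m1} show that $M^nW-G^n+\int M^nf(\tX)\,dt$ is a local martingale. So is $M^nW^n+\int M^nf(\tX)\,dt$, by \eqref{eq:m2}. Their difference $Z^n+G^n$ is dominated by $1+\Theta$, and $Z^n$ is eventually zero. Hence $Z^n$ is the potential of $G^n$.

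Fix $t>0$ and $k\ge1$, and set
\[
\sigma_k=\inf\{s:\tA_s>k\text{ or }w_{2\mu}(\tX_s)<1/k\},\qquad\tau=\sigma_k\wedge t,\qquad H=1_{[0,\tau)}\,e^{\tA}/W .
\]
Since $w_\mu\ge w_{2\mu}$, the process $H$ is c\`adl\`ag and bounded by $ke^k$. Neither $H$ nor its times \eqref{eq:Ti} depend on $n$, and
\[
\int_0^\infty H\,dG^n=\int_0^\tau d\big(e^{\tA}M^n\big)=N_n-1,\qquad N_n=e^{\tA(\tau)-\tA_n(\tau)} .
\]
We show that $N_n\to1$ in probability.

Assume (i). For every stopping time $T$, we have $\tE_\gamma|Z^n_T|\le\tE_\gamma[|w_{\mu_n}-w_\mu|(\tX_T)]\to0$, because the law of $\tX_T$ on $S$ is a multiple of an initial distribution. By \eqref{eq:step2},
\[
\limsup_n|\tE_\gamma[N_n]-1|\le2\kappa+ke^k\tE_\gamma[\Theta;T_l<\infty].
\]
Letting $l\to\infty$ and then $\kappa\to0$ gives $\tE_\gamma[N_n]\to1$. The same argument applies to $2\mu_n$ and $2\mu$ with the same $\tau$, and gives $\tE_\gamma[N_n^2]\to1$. Thus $N_n\to1$ in $L^2$.

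Assume (ii). Then $(Z^n)^*\to0$ in probability. Proposition~\ref{prop:key} gives
\[
\tE_\gamma[(G^n)^*]\le4\sqrt{2\eps}+2\tE_\gamma[\Theta;(Z^n)^*>\eps]
\]
for each $\eps>0$, so $(G^n)^*\to0$ in $L^1$. By \eqref{eq:step1}, $N_n\to1$ in probability.

In both cases $\tA_n(t)\to\tA(t)$ in probability on $\{t<\sigma_k\}$. By Lemma~\ref{lem:w}, these events increase to $\{t<\zeta\wedge\xi\}$. As $\xi$ is independent of $X$, we conclude that $A_n(t)\to A(t)$ in $P_\gamma$-probability on $\{t<\zeta\}$. Finally, for a partition $(t_j)$ of $[0,T]$ and on $\{T<\zeta\}$, monotonicity gives
\[
\sup_{t\le T}|A_n(t)-A(t)|\le\max_j|A_n(t_j)-A(t_j)|+\max_j\big(A(t_{j+1})-A(t_j)\big).
\]
Since $A$ is continuous, \eqref{eq:ucp} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homeo}]
The correspondence is continuous by Proposition~\ref{prop:crit}(i), and its inverse is continuous by Lemma~\ref{lem:doob}. For sequences, bounded convergence reduces both topologies to Dirac masses $\gamma$.
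\end{proof}

\subsection{Proof of Theorem~\ref{thm:Lq}}

We use an inequality of Garsia--Neveu type (compare \cite[Chapter~VI]{DM}). In this subsection $c$ denotes constants depending only on $q$.

\begin{lem}\label{lem:GN}
Let $q>1$, and let $B$ be a bounded continuous increasing adapted process with $B_0=0$ and potential $U$. Then $E[B_\infty^q]\le cE[\int_0^\infty U^{q-1}dB]$.
\end{lem}

\begin{proof}
For $q\le2$, apply the conditional Jensen inequality to $B_\infty^q=q\int(B_\infty-B_t)^{q-1}dB_t$. For $q>2$, use $B_\infty^q=q(q-1)\int(B_\infty-B_t)B_t^{q-2}\,dB_t$ and H\"older's inequality:
\[
\frac{E[B_\infty^q]}{q(q-1)}=E\int UB^{q-2}\,dB\le\Big(E\int U^{q-1}dB\Big)^{\frac1{q-1}}\Big(\frac{E[B_\infty^q]}q\Big)^{\frac{q-2}{q-1}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lq}]
Expectations and norms are taken under $\tP_\gamma$, and all limits and bounds are uniform in $\gamma\in\Gamma$. Let $G=\tA_n-\tA$, whose potential is $Z=(R_1\mu_n-R_1\mu)(\tX)$. The double integral in \eqref{eq:Jq} equals
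\[
J_n=\tE\int_0^\infty\Phi_q(|Z|)\,d(\tA_n+\tA).
\]
By \eqref{eq:UI}, $\|\tA_\infty\|_q$ is bounded.

\emph{Necessity.} We have $|Z_t|\le2\tE[G^*\mid\filt_t]$ and $\tA_n(\infty)+\tA_\infty\le2\tA_\infty+G^*$. For $q>1$, the inequalities of H\"older and Doob give
\[
J_n\le c\|G^*\|_q^{q-1}\big(2\|\tA_\infty\|_q+\|G^*\|_q\big)\to0 .
\]
For $q=1$, we have $\tP(Z^*>\eps)\le2\tE[G^*]/\eps$ and
\[
J_n\le\tE[G^*]+2L\,\tE[1\wedge Z^*]+2\tE[(\tA_\infty-L)^+].
\]
Let $n\to\infty$ and then $L\to\infty$.

\emph{Sufficiency.} In Proposition~\ref{prop:key} we have $b\le J_n/\Phi_q(\eps)\to0$. Its second inequality gives $\tE[\tA_n(\infty)]\le\tE[\tA_\infty]+\eps+b$, so these means are bounded for large $n$. Letting $n\to\infty$ and then $\eps\to0$ in its first inequality gives $\tE[G^*]\to0$. This settles $q=1$.

Let $q>1$ and $U=R_1\mu(\tX)$. The process $B=(\tA_n-L)^+\wedge K$ satisfies $dB\le d\tA_n$, so its potential is at most $|Z|+U$. By Lemma~\ref{lem:GN} and Young's inequality,
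\[
\tE[B_\infty^q]\le cJ_n+c\tE[(U^*)^{q-1}B_\infty]\le cJ_n+\tfrac12\tE[B_\infty^q]+c\tE[(U^*)^q;\tA_n(\infty)>L].
\]
For any $L'>0$ we have $U_t\le L'+\tE[(\tA_\infty-L')^+\mid\filt_t]$. Absorbing the middle term, letting $K\to\infty$, and using the inequalities of Doob and Markov, we get
\[
\|(\tA_n(\infty)-L)^+\|_q^q\le c\Big(J_n+\frac{(L')^q}L\tE[\tA_n(\infty)]+\|(\tA_\infty-L')^+\|_q^q\Big).
\]
Hence $Y_{n,L}=(\tA_n(\infty)-L)^++(\tA_\infty-L)^+$ satisfies $\lim_L\limsup_n\|Y_{n,L}\|_q=0$. Since $G^*\le L+Y_{n,L}$, we have $(G^*)^q\le(2L)^{q-1}G^*+(2Y_{n,L})^q$. It follows that $\|G^*\|_q\to0$.
\end{proof}

\section{Further criteria and examples}\label{sec:further}

\subsection{Weakly convergent measures}

Suppose that $p$ is finite and jointly continuous, and put
\[
Q_\delta\mu(x)=\int_0^\delta\!\int_Sp_t(x,y)\,\mu(dy)\,dt .
\]
For $\mu\in\sm_1$ this equals $E_x[A_\delta]$, by \eqref{eq:revuz} and the uniqueness of Laplace transforms.

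We recall the following consequence of \cite[Theorems~1.3 and~4.1]{Noda}. Let finite measures $\nu_n,\nu$ be carried by one compact set and charge no semipolar set. If $\nu_n\to\nu$ weakly and $\sup_n\sn{Q_\delta\nu_n}\to0$ as $\delta\downarrow0$, then their PCAFs converge in $L^2(P_x)$, in the supremum norm on bounded time intervals, for every $x$. For $L^1$-convergence, the exact requirement is that this Kato condition hold at the starting point and in measure.

\begin{thm}\label{thm:weak}
Let $\mu_n,\mu$ be finite smooth measures carried by a compact set $K$, with $\mu_n\to\mu$ weakly. Let $x\in S$ satisfy $Q_1\mu(x)<\infty$. If
\begin{equation}\label{eq:kato}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\Big(Q_\delta\mu_n(x)+\int_S(1\wedge Q_\delta\mu_n)\,d\mu_n\Big)=0,
\end{equation}
then $E_x[\sup_{t\le T}|A_n(t)-A(t)|]\to0$ for every $T>0$. The converse holds if $r_1(x,\cdot)>0$ on $K$.
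\end{thm}

\begin{proof}
Assume \eqref{eq:kato}. By duality $\int R_1\mu_n\,dm\le\mu_n(S)$, so $R_1\mu_n$ is finite outside a polar set. Thus $Q_\delta\mu_n\downarrow0$ $\mu_n$-a.e.\ for each $n$, and the integral in \eqref{eq:kato} tends to $0$ uniformly in $n$. Given $\eta>0$, we can therefore choose $\delta_j\downarrow0$ so that the sets
\[
F_n=\bigcap_j\{Q_{\delta_j}\mu_n\le2^{-j}\}
\]
satisfy $\mu_n(S\setminus F_n)\le\eta$ for all $n$. Put $\nu_n=\mu_n^{F_n}$. For compact $C\subseteq F_n$, the strong Markov property at the hitting time of $C$ gives $Q_{\delta_j}\mu_n^C\le2^{-j}$ on $S$. By inner regularity, $\sn{Q_{\delta_j}\nu_n}\le2^{-j}$.

Any subsequence has a further one along which $\nu_n\to\nu$ weakly, where $\nu\le\mu$ and $(\mu-\nu)(S)\le\eta$. Noda's result applies along it. For $0<\delta<T$, the PCAFs of $\mu_n-\nu_n$ and $\mu-\nu$ have total expectation at time $T$ at most
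\[
Q_\delta\mu_n(x)+Q_\delta\mu(x)+2\eta T\max_{\delta\le t\le T,\ y\in K}p_t(x,y).
\]
So the upper limit in $n$ of this expression bounds that of $E_x[\sup_{t\le T}|A_n(t)-A(t)|]$. Let $\eta\to0$ and then $\delta\to0$.

For the converse, lower semicontinuity and compactness give $T,c>0$ with $\int_0^Tp_t(x,y)\,dt\ge c$ for all $y\in K$. Let $\omega_{n,\delta}=\sup_{t\le T}(A_n(t+\delta)-A_n(t))$. Since $A$ is continuous and $E_x[A(T+1)]<\infty$, the assumed convergence gives
\[
\lim_{\delta\downarrow0}\limsup_{n\to\infty}E_x[\omega_{n,\delta}]=0 .
\]
This controls $Q_\delta\mu_n(x)$. Let $M$ be the c\`adl\`ag martingale closed by $\omega_{n,\delta}$. The strong Markov property and the section theorem give $Q_\delta\mu_n(X_t)\le M_t$ for all $t\le T$, a.s. Hence
\begin{align*}
c\int_S(1\wedge Q_\delta\mu_n)\,d\mu_n&\le E_x\Big[\int_0^T(1\wedge Q_\delta\mu_n)(X_t)\,dA_n(t)\Big]\\
&\le E_x|A_n(T)-A(T)|+E_x[(1\wedge M^*)A(T)].
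\end{align*}
As $P_x(M^*>\eps)\le E_x[\omega_{n,\delta}]/\eps$, we obtain \eqref{eq:kato}.
\end{proof}

\subsection{Symmetric Dirichlet forms}\label{sec:DF}

Here $X$ is the Hunt process of a regular symmetric Dirichlet form $(\form,\mathcal F)$ on $L^2(S,m)$, and no transition density is assumed. Smooth measures and PCAFs are taken in the wide sense of \cite{FOT}, which allows exceptional sets. This is the setting of \cite{NTTU,Ooi,OTU1}. Choose $f\colon S\to(0,1]$ in $L^1(m)$, let $\gamma$ be the normalization of $fm$, and define $w_\mu$ by \eqref{eq:FK}. We use three results from \cite[Sections~5.1 and~6.1]{FOT}.
\begin{enumerate}[label=(D\arabic*)]
\item The function $w_\mu$ is a quasi-continuous element of $\mathcal F\cap L^2(\mu)$. For every quasi-continuous $v$ in that space, $\form_1(w_\mu,v)+\int w_\mu v\,d\mu=\int fv\,dm$.
\item If quasi-continuous $v_n$ tend to $0$ in $\form_1$, then along a subsequence $v_n(X)\to0$ locally uniformly in time, $P_x$-a.s.\ for quasi-every $x$.
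\item For Borel $h\ge0$, $E_{fm}[\int_0^\infty e^{-t}h(X_t)\,dA_t]=\int h\,R_1f\,d\mu$.
\end{enumerate}

\begin{thm}\label{thm:DF}
The formula $\varrho(\mu,\nu)=\form_1(w_\mu-w_\nu,w_\mu-w_\nu)^{1/2}$ defines a metric on the class of all smooth measures. The Revuz correspondence is a homeomorphism from this metric space onto the space of all PCAFs with the metric $d_\gamma$.
\end{thm}

\begin{proof}
Given $\mu_n,\mu$, delete a properly exceptional set containing the exceptional sets of all their PCAFs. Formula \eqref{eq:w}, the positivity in Lemma~\ref{lem:w}, Lemma~\ref{lem:doob} and Proposition~\ref{prop:crit}(ii) remain valid. Indeed, their proofs use only the strong Markov property and the path regularity of excessive functions, once $R_1(h\mu)$ is read as $E_\cdot[\int e^{-t}h(X_t)\,dA_t]$ and ``Borel'' as ``nearly Borel''. Write $w_n=w_{\mu_n}$ and $w=w_\mu$. In each direction it suffices to find a convergent subsequence of any given subsequence.

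If $\varrho(\mu_n,\mu)\to0$, then (D2) gives $\int\Mx(w_n-w)\,d\gamma\to0$ along a subsequence. Proposition~\ref{prop:crit}(ii) applies.

Conversely, let $d_\gamma(A_n,A)\to0$. By Lemma~\ref{lem:doob}, along a subsequence we have a.s.\ $A_n\to A$ and $w_n(X)\to w(X)$ locally uniformly on $[0,\zeta)$. In particular $w_n\to w$ $m$-a.e., and hence in $L^2(m)$, because $w_n\le R_1f$. By (D1),
\begin{equation}\label{eq:energy}
\form_1(w_n,w_n)=\int fw_n\,dm-\int w_n^2\,d\mu_n .
\end{equation}
So $(w_n)$ is bounded in $\mathcal F$ and converges weakly to $w$. By (D3),
\[
\int w_n^2\,d\mu_n=E_{fm}\Big[\int_0^\zeta e^{-t}\frac{w_n(X_t)^2}{R_1f(X_t)}\,dA_n(t)\Big].
\]
On $[0,T]$ with $T<\zeta$, the denominator is bounded away from $0$, so the integrands converge uniformly to a c\`adl\`ag function. The measures $dA_n$ converge weakly there to the atomless measure $dA$. Hence the integrals over $[0,T]$ converge, and Fatou's lemma gives $\liminf_n\int w_n^2\,d\mu_n\ge\int w^2\,d\mu$. By \eqref{eq:energy}, $\limsup_n\form_1(w_n,w_n)\le\form_1(w,w)$, so $w_n\to w$ strongly.

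Applied to constant sequences, this shows that $\varrho(\mu,\nu)=0$ if and only if $d_\gamma(A,B)=0$. By (D3) the latter forces $\mu=\nu$, so both are metrics.
\end{proof}

\subsection{Examples}\label{sec:ex}

The first example shows that Theorem~\ref{thm:homeo} needs both functions. It uses Kolmogorov's chain with an instantaneous state, and imitates the homogenization effect of Cioranescu and Murat \cite{CM}.

\begin{exm}
Let $S=\{0\}\cup\{a_k:k\ge1\}$ with $a_k=1/k$. Put $m(\{0\})=1$, $m(\{a_k\})=2^{-k}$ and $f=1$. Consider the form
\[
\form(v,v)=\sum_k(v(a_k)-v(0))^2
\]
on the functions for which the sum is finite. These functions are continuous and satisfy $\sn v^2\le2\form_1(v,v)$. The form is regular and every point has positive mass, so its process fits Section~\ref{sec:frame}, and Dirac masses belong to $\sm_{00}$. For finite $\nu$ and $w=w_\nu$, testing (D1) with $1_{\{a_k\}}$ and with $1$ gives
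\[
\big(1+2^{-k}+\nu(\{a_k\})\big)w(a_k)=w(0)+2^{-k},\qquad\int(1-w)\,dm=\int w\,d\nu .
\]
Let $c=1+\sum_k(2^k+1)^{-1}$. For $\nu=\beta\delta_0$, these equations give $c(1-w(0))=\beta w(0)$. For $\nu=\theta\delta_{a_n}$, they give $c(1-w(0))=\frac\theta{1+\theta}w(0)+o(1)$. Therefore, pointwise,
\[
w_{\delta_{a_n}}\to w_{\frac12\delta_0},\qquad w_{2\delta_{a_n}}\to w_{\frac23\delta_0}\ne w_{\delta_0}.
\]
So $\mu_n=\delta_{a_n}$ and $\mu=\frac12\delta_0$ satisfy $w_{\mu_n}\to w_\mu$, but $A_n\not\to A$. Nor does $A_n$ converge to the PCAF of $\delta_0$. Yet $\mu_n\to\delta_0$ weakly and $R_1\mu_n\to R_1\delta_0$ boundedly and pointwise, since $r_1\le2$ and $r_1(x,\cdot)$ is continuous.
\end{exm}

The second example shows that a single nest need not serve all starting points, even when $A_n\to A$ under every $P_x$.

\begin{exm}
Let $X$ be Brownian motion in $\mathbb R^3$, $\ell_n=4^{-n^2}$ and $s_n=4^{-n}\ell_n$. For $z\in\{0,1\}^{\mathbb N}$ put $x_z=(\sum_iz_i\ell_i,0,0)$. Let $b_n(z)=1/(z_1+\dots+z_n)$ if $z_n=1$, and $b_n(z)=0$ otherwise. Then $b_n(z)\to0$ for every $z$. When $z_n=1$, let $B_n(z)$ be the closed ball with centre $(\sum_{i\le n}z_i\ell_i,2s_n,0)$ and radius $b_n(z)s_n$. Let $K_n$ be the union of these at most $2^n$ balls. Take $\mu_n=c_n1_{K_n}dx$, with $c_n$ so large that
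\begin{equation}\label{eq:cn}
\sup_{y\in K_n}P_y(A_n(1/2)<1)\le2^{-n}.
\end{equation}

A ball of radius $r$ is hit from distance $d>r$ to its centre with probability $r/d$. From a point outside the compact set of all $x_z$, the set $K_n$ is thus hit with probability $O(2^ns_n)$. From $x_z$ it is hit with probability at most $b_n(z)+2^{1-n}$, because the balls other than $B_n(z)$ have centres at distance at least $\ell_n/2$. Hence $A_n\to0$ under every $P_x$.

Suppose that, along some subsequence, sets $V_k$ as in Assumption~\ref{as:nest} satisfy $\tau_{V_k}\uparrow\infty$ $P_x$-a.s.\ for all $x$. Thin the subsequence so that $\sn{R_1\mu_{n_j}^{V_j}}\le2^{-j}$. Then $\sum_j\int_0^11_{V_j}(X_t)\,dA_{n_j}(t)$ has finite mean, so $A_{n_j}(1)\to0$ $P_x$-a.s.\ for every $x$.

Now let $z$ be the indicator of $\{n_j:j\ge1\}$. The ball $B_{n_j}(z)$ has radius $s_{n_j}/j$, and its points lie at distance between $s_{n_j}$ and $4s_{n_j}$ from $x_z$. Since $\sum_j1/j=\infty$, Wiener's test shows that $x_z$ is regular for the union of these balls. Under $P_{x_z}$, infinitely many of them are therefore hit before time $1/2$. By \eqref{eq:cn}, the strong Markov property and the Borel--Cantelli lemma, $A_{n_j}(1)\ge1$ infinitely often. This is a contradiction.
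\end{exm}

\end{document}
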